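\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\einfty}{E_{\infty}}
\newcommand{\iso}{\cong}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{The cotangent complex of connective $K$-theory has bounded $p$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

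\begin{abstract}
We calculate the homotopy groups of the $\einfty$ cotangent complex, or
topological Andr\'e--Quillen homology, of $ku$, $ko$, and the Adams summand
$\ell$ over the sphere spectrum, at every prime $p$. In each case the answer
is the sum of an explicit lattice of differential forms and an explicit
torsion module. The $p$-torsion has exponent $p^{2}$ for $\ell$ (which is
$ku$ at $2$ and $ko$ at $3$), and exponent $p$ in the other cases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $\einfty$ ring spectrum $A$ has a \emph{cotangent complex}
$L_{A}=\TAQ(A)$, the $A$-module which receives the universal derivation
\[
   d: A \to L_{A}.
\]
It controls the square-zero extensions of $A$ \cite{Basterra} and its
$\einfty$ cell structures \cite{BGR}, but it has been calculated in few
cases. Basterra and Mandell treated Thom spectra \cite{BM}; for example
$L_{MU}\simeq MU\wedge\Sigma^{2}ku$. The case of $H\F_{p}$ is due to Kriz,
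Basterra and Mandell, and Lazarev (see \cite{Lazarev}, and also
\cite{Barlasov}). Stonek showed that $L_{KU}$ is the rationalization of $KU$
\cite{Stonek}.

Connective $K$-theory is of none of these kinds. Its topological Hochschild
homology is known integrally, by work of Angeltveit, Hill, and Lawson
\cite{AHL} and of Lee \cite{Lee}. The calculation of $\TAQ$ for the forms of
$K$-theory is part of one of the problems at the end of Lawson's survey
\cite{Lawson}. In this paper we carry it out for $ku$, $ko$, and $\ell$.

Fix a prime $p$, and complete everything at $p$. Let $u\in\pi_{2}ku$ be the
Bott class. For a divisor $a$ of $p-1$, let $K_{a}$ be the connective cover of
the homotopy fixed points of $\mu_{a}\subset\Z_{p}^{\times}$ acting on $KU$ by
Adams operations. Then $\pi_{*}K_{a}=\Z_{p}[v]$, where $v=u^{a}$. Thus
$K_{1}=ku$ and $K_{p-1}=\ell$, and $K_{2}=ko$ if $p$ is odd. For $ko$ at the
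prime $2$ we put $v=u^{2}$, a rational class. Given a function $\nu$, let
\[
  \Omega(\nu)=\bigoplus_{m\geq 1}\Z_{p}\cdot\frac{v^{m-1}\,dv}{p^{\nu(m)}}
  \;\subset\;\Q_{p}[v]\,dv=\Q\otimes\pi_{*}L_{A}.
\]

\begin{Theorem}[\ref{t-ell}, \ref{t-odd}, \ref{t-ko}] \label{t-main}
In each of the following cases there is a splitting of $A$-modules
$L_{A}\simeq L'\vee V$.
\begin{enumerate}
\item Suppose that $A=\ell$. Then $V$ is a wedge of suspensions of
$H\F_{p}$, and
\[
  \pi_{*}L'\iso\Omega(\nu)\oplus\bigoplus_{j\geq 3}
   \Sigma^{2p^{j}-2}(\Z/p^{2})[w],
  \qquad
  \nu(m)=\begin{cases}1& m\leq p\\ m-p+2& m>p,\end{cases}
\]
where $|w|=2p-2$ and $v$ acts as $pw$.
\item Suppose that $A=K_{a}$, where $e=(p-1)/a>1$. Then $V$ is a wedge of
suspensions of $A/(p,v^{e})$, and
\[
  \pi_{*}L'\iso\Omega(\nu),\qquad
  \nu(m)=\begin{cases}0& m<e\\
   \max\bigl(1,\lfloor (m-1)/e\rfloor-a+1\bigr)& m\geq e.\end{cases}
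\]
\item Suppose that $A=ko$ and $p=2$. Then $V$ is a wedge of suspensions of
$H\F_{2}$, and $\pi_{*}L'\iso\Omega(\nu)$, where $\nu(1)=2$ and $\nu(m)=2m-1$
for $m\geq 2$.
\end{enumerate}
The number of summands of $V$ in each degree is given in Proposition
\ref{t-count}.
\end{Theorem}

Before completion the homotopy groups are finitely generated, so the theorem
determines them integrally.

\begin{Corollary}
Modulo torsion, the integral groups $\pi_{2m}\TAQ(ku)$ and $\pi_{4m}\TAQ(ko)$
for $m\geq 1$ are generated by $u^{m-1}du/D_{m}$ and $u^{2m-1}du/E_{m}$, where
the denominators given by Theorem \ref{t-main} begin
\[
  D_{m}=2,\,6,\,24,\,240,\,1440,\,20160,\dots \qquad
  E_{m}=6,\,60,\,1680,\,60480,\dots.
\]
The other homotopy groups are finite. The $p$-primary torsion has exponent
$p$, except that for $ku$ at $2$ the exponent is $4$, and for $ko$ at $3$ it
is $9$. \qed
\end{Corollary}

By contrast, the homotopy of $\THH(\ell)$ contains $p$-torsion of unbounded
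order \cite{AHL}.

In Part \ref{part-operations} we study the interaction of two kinds of
operations on the mod $p$ cohomology of $L_{A}$: the power operations which
belong to Andr\'e--Quillen cohomology, and the $A$-linear Steenrod operations.
We rely here on the work of Zhang \cite{Zhang}. The point is that composites
of two or more power operations span modules which are \emph{free} over the
Steenrod operations. By an argument of Margolis \cite{Margolis}, such modules
split off.

In Part \ref{part-calculation} we make the calculation. The cohomology of
$L_{A}$ is found by working up along the maps $A\to H\Z\to H\F_{p}$. Once the
free part is removed, what remains is small enough that its homotopy can be
read off. The extensions are settled by the fact that $L_{A}$ becomes rational
when the Bott class is inverted. McClure and Staffeldt \cite{MS} used the
corresponding fact about $\THH$ in a similar way.

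\section{Notation}

\subsection{Ring spectra}

We put $q=2p-2$, $k=H\F_{p}$, and $Z=H\Z_{p}$. Ring spectra and algebras are
$\einfty$. We write $L_{A}$ for the $p$-completion of the cotangent complex;
it does not change when $A$ is completed. For the rings considered here its
homotopy groups are finitely generated $\Z_{p}$-modules. We write $v_{1}$ for
$u^{p-1}$. The formula $x\doteq y$ means that $x$ is a unit multiple of $y$,
and $x\doteq y+z$ means that $x$ is a sum of unit multiples of $y$ and $z$.

\begin{Lemma} \label{t-rational}
Let $A$ be $K_{a}$ or $ko$, and let $b\in\pi_{*}A$ be a Bott periodicity
class. Then $(\pi_{*}L_{A})[b^{-1}]$ is a rational vector space.
\end{Lemma}

\begin{proof}
We must show that $L_{A[b^{-1}]}/p=0$. For $KU$ this is Stonek's theorem
\cite[\S 8]{Stonek}. In general $A[b^{-1}]\to KU$ is a faithful finite Galois
extension, so its relative cotangent complex vanishes \cite[\S\S 5, 9]{Rognes}.
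It follows that $L_{A[b^{-1}]}/p$ vanishes after a faithful change of base.
\end{proof}

\subsection{Augmented algebras}

Suppose that $A$ is a ring spectrum with a map to $k$, and that $C$ is an
augmented $A$-algebra. We put
\[
   L(C)=A\otimes_{C}L_{C/A},\qquad
   N^{n}(C)=\pi_{-n}\Hom_{A}(L(C),k)=N^{n}(k\otimes_{A}C).
\]
An element of $N^{n}(C)$ is a homotopy class of augmented maps from $C$ to the
trivial square-zero extension $A\oplus\Sigma^{n}k$. Up to completion
$L_{A}=L(A\wedge A)$, and we abbreviate
\[
   N_{A}=N(k\wedge A),\qquad F(n)=N(k\oplus\Sigma^{n}k).
\]
The fundamental class of $F(n)$ is denoted $\iota$. The group $F(n)$ has a
second grading by \emph{weight}, in which $\iota$ has weight $1$.

We use the following standard facts without further comment
\cite{Basterra}, \cite[\S 7.4]{HA}.
\begin{enumerate}
\item Suppose that a map of connective ring spectra is an isomorphism on
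$\pi_{0}$ and has $n$-connective cofiber, with $n\geq 1$. Then the relative
cotangent complex is $n$-connective, and has the same $\pi_{n}$ as the cofiber.
\item An augmented $k$-algebra whose augmentation ideal is concentrated in one
positive degree is a trivial square-zero extension.
\item The suspension $\Sigma C=k\otimes_{C}k$ of an augmented $k$-algebra
satisfies $N^{n+1}(\Sigma C)\iso N^{n}(C)$.
\end{enumerate}
A map $A\to A'$ over $k$ gives a cofiber sequence of augmented $k$-algebras
\[
   k\wedge A\to k\wedge A'\to k\otimes_{A}A'\to\Sigma(k\wedge A),
\]
and so an exact sequence
\begin{equation} \label{eq-les}
  \dots\to N^{n}(k\otimes_{A}A')\xra{f}N^{n}_{A'}\to N^{n}_{A}
   \xra{\partial}N^{n+1}(k\otimes_{A}A')\to\cdots.
\end{equation}
If $A'=Z$, then the cofiber sequence is defined over $Z$, and the maps in
\eqref{eq-les} commute up to sign with the Bockstein $Q_{0}$.

\subsection{Monomials}

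We use symbols $P^{i}$ and $B^{i}$ of degrees $iq$ and $iq+1$. If $p=2$, we
also write $P^{i}=R^{2i}$ and $B^{i}=R^{2i+1}$. A monomial in these symbols is
\emph{admissible} if a symbol immediately to the left of $P^{j}$ has index at
least $pj$, and a symbol immediately to the left of $B^{j}$ has index at least
$pj+1$. Let $\T_{m}$ be the set of admissible monomials whose right-most index
is at least $m$, together with the empty monomial. Then
\begin{equation} \label{eq-T}
   \T_{m}=\T_{m+1}\amalg\T_{pm}P^{m}\amalg\T_{pm+1}B^{m}.
\end{equation}

\part{Power operations and Steenrod operations} \label{part-operations}

\section{Operations in Andr\'e--Quillen cohomology}

\subsection{Algebras over $k$}

The following is contained in the main theorems of \cite{Zhang}, which recover
unpublished work of Kriz and of Basterra and Mandell. For the additive
structure of $F(n)$ see also \cite{AM,BrM}.

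\begin{Theorem} \label{t-operations}
For augmented $k$-algebras $C$ there are natural operations $P^{i}$ and $B^{i}$
of weight $p$, defined on the classes $x\in N(C)$ with $|x|\leq 2i-1$. They
have the following properties.
\begin{enumerate}
\item They commute with scalars, and they are additive if $|x|\leq 2i-2$. They
commute up to sign with suspension, whenever they are defined on the
suspended class.
\item The set $\T_{m}\iota$ is a basis of $F(2m-1)$, and is linearly
independent in $F(2m-2)$. A monomial of length $s$ has weight $p^{s}$. If
$p=2$, then $F(2)$ has a basis $\T_{2}\iota\amalg\T_{3}r$, where $|r|=5$.
\item If $|x|\leq 2m-2$, then there are Adem relations
\begin{equation} \label{eq-adem}
   P^{pm}B^{m}x\doteq B^{pm}P^{m}x,\qquad B^{pm}B^{m}x=0.
\end{equation}
\end{enumerate}
\qed
\end{Theorem}

We say that $P^{i}x$ and $B^{i}x$ are in the \emph{stable range} if
$|x|\leq 2i-2$. In that case $|P^{i}x|\leq 2pi-2$ and $|B^{i}x|\leq 2pi-1$. It
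follows that, if $|x|\leq 2m-2$ and $\theta\in\T_{m}$, then each of the
successive operations in $\theta x$ is in the stable range. The map $\partial$
of \eqref{eq-les} is a suspension followed by a map of algebras, so it
commutes up to sign with operations in the stable range. This gives the
following.

\begin{Lemma} \label{t-basis}
Suppose that the kernel of the map $f$ in \eqref{eq-les} has a basis
$\coprod_{\alpha}\T_{m_{\alpha}}r_{\alpha}$, with
$|r_{\alpha}|\leq 2m_{\alpha}-1$. Choose classes $x_{\alpha}$ with
$\partial x_{\alpha}=r_{\alpha}$. Then $\coprod_{\alpha}\T_{m_{\alpha}}x_{\alpha}$,
together with a basis of the cokernel of $f$, is a basis of $N_{A}$. \qed
\end{Lemma}

\subsection{The Nishida relations} \label{sec-nishida}

Let $A_{0}$ be one of $Z$, $\ell$, or (if $p=2$) $ko$. The algebra
$\E=\pi_{-*}\Hom_{A_{0}}(k,k)$ is respectively the subalgebra $E(Q_{0})$,
$E(Q_{0},Q_{1})$, or $\mathcal{A}(1)$ of the Steenrod algebra. Suppose either
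that $A=A_{0}$, or that $A_{0}=\ell$ and $A=K_{a}$. Let
\[
   \Lambda=A\otimes_{A_{0}}k,
\]
so that $\Lambda_{*}=\pi_{*}\Lambda$ is $\F_{p}$ or $\F_{p}[v]/v^{e}$. For an
augmented $A$-algebra $C$ we put
\[
   N^{\Lambda}(C)=\pi_{-*}\Hom_{A}(L(C),\Lambda).
\]
This is a module over $\pi_{-*}\Hom_{A}(\Lambda,\Lambda)=\Lambda_{*}\otimes\E$.
A class of degree $n$ is a map of augmented $\Lambda$-algebras
$\Lambda\otimes_{A}C\to\Lambda\otimes_{k}(k\oplus\Sigma^{n}k)$, so $P^{i}$ and
$B^{i}$ act on $N^{\Lambda}(C)$ by change of base. The reduction map
\[
   \rho:N^{\Lambda}(C)\to N(C)
\]
commutes with $P^{i}$, $B^{i}$, and $Q_{0}$.

\begin{Proposition} \label{t-nishida}
Suppose that $x\in N^{\Lambda}(C)$ and $|x|\leq 2i-2$. Then
\begin{equation} \label{eq-nishida}
\begin{aligned}
  Q_{0}P^{i}x&\doteq B^{i}x, &\qquad Q_{0}B^{i}x&=0,\\
  Q_{1}P^{i}x&\doteq B^{i+1}x+P^{i+1}Q_{0}x, &
  Q_{1}B^{i}x&\doteq B^{i+1}Q_{0}x,
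\end{aligned}
\end{equation}
where the second line is omitted if $A_{0}=Z$. If $A_{0}=ko$, $p=2$, and
$b\geq|x|+2$, then
\begin{equation} \label{eq-sq}
  \Sq^{1}R^{b}x=(b-1)R^{b+1}x,\qquad
  \Sq^{2}R^{b}x=\binom{b-1}{2}R^{b+2}x+R^{b+1}\Sq^{1}x.
\end{equation}
\end{Proposition}

\begin{proof}
For augmented algebras over the sphere $S$, these are the first cases of the
Nishida relations of \cite[\S 1.1]{Zhang}, written in terms of $Q_{0}$ and
$Q_{1}$. (They are the usual formulae for the Bockstein and the first reduced
power in the cohomology of an extended power \cite[II.5]{BMMS}.)

The Steenrod algebra is free over $\E$, so the action $A_{0}\wedge k\to k$ has
an $A_{0}$-linear section. It follows that $x$ is pulled back from the
fundamental class along a map of augmented $A$-algebras
\[
   C\to A\wedge(S\oplus\Sigma^{|x|}k).
\]
The resulting map $N(S\oplus\Sigma^{|x|}k)\to N^{\Lambda}(C)$ commutes with
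$\E$ and with the $P^{i}$ and $B^{i}$.
\end{proof}

Just outside the stable range the relations acquire Lie brackets. We need one
case in which these do not appear.

\begin{Lemma} \label{t-spherical}
Suppose that $A=A_{0}$, and that $x\in N^{2m-1}(C)$ is annihilated by the
augmentation ideal of $\E$. Then \eqref{eq-nishida} holds with $\theta x$ in
place of $x$, whenever $P^{i}\theta\in\T_{m}$.
\end{Lemma}

\begin{proof}
Let $n=2m-1$. Consider first the fundamental class of
$F(n)=N(A\oplus\Sigma^{n}A)$. Suspension embeds $F(n)$ in $F(n-1)$, compatibly
up to sign with all the operations. In $F(n-1)$ the relations in question are
in the stable range, so they hold in $F(n)$.

It remains to show that the map $F(n)\to N(C)$ sending $\iota$ to $x$ is
$\E$-linear. Represent $x$ by a map $C\to A\oplus\Sigma^{n}k$. After change of
base to $k$, this is determined by a $k$-linear map
\[
   k\otimes_{A}L(C)\to\Sigma^{n}k\otimes_{A}k.
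\]
By hypothesis, that map factors through the summand $\Sigma^{n}k\otimes_{A}A$.
Thus the $\E$-linear map $N(A\oplus\Sigma^{n}k)\to N(C)$ factors through the
$\E$-linear surjection $N(A\oplus\Sigma^{n}k)\to N(A\oplus\Sigma^{n}A)$.
\end{proof}

\section{Long monomials generate free summands}

We keep the notation of \S\ref{sec-nishida}, with $A_{0}\neq Z$, and write
$N^{\Lambda}_{A}$ for $N^{\Lambda}(A\wedge A)$. Given a class $h$ and an
integer $m$ with $|h|\leq 2m-2$, let
\[
  S(h,m)=\{P^{i}h,\;B^{i}h,\;P^{i+1}Q_{0}h,\;B^{i+1}Q_{0}h \mid i\geq m\}.
\]

\begin{Lemma} \label{t-free}
If the classes listed in $S(h,m)$ are linearly independent, then they span a
free $E(Q_{0},Q_{1})$-module on the generators $P^{i}h$, $i\geq m$. If
$|x|\leq 2m-2$, then the monomials of length at least $2$ in $\T_{m}x$ form,
up to units, the disjoint union of the sets $S(P^{j}\theta x,pj)$ for
$P^{j}\theta\in\T_{m}$.
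\end{Lemma}

\begin{proof}
For $g=P^{i}h$, the relations \eqref{eq-nishida} give
\[
  Q_{0}g\doteq B^{i}h,\qquad Q_{1}g\doteq B^{i+1}h+P^{i+1}Q_{0}h,\qquad
  Q_{0}Q_{1}g\doteq B^{i+1}Q_{0}h.
\]
The second statement follows from the definition of admissibility, since
$Q_{0}P^{j}\theta x\doteq B^{j}\theta x$.
\end{proof}

The next result is a form of the theorem of \cite{Margolis}.

\begin{Proposition} \label{t-split}
Suppose that $M\subseteq N^{\Lambda}_{A}$ is a free
$\Lambda_{*}\otimes\E$-module on homogeneous generators $g_{\alpha}$. Then
\[
   L_{A}\simeq L'\vee\bigvee_{\alpha}\Sigma^{|g_{\alpha}|}\Lambda,
   \qquad\text{where}\quad \pi_{-*}\Hom_{A}(L',k)=N_{A}/\rho(M).
\]
\end{Proposition}

\begin{proof}
The degrees of the generators are bounded below, with finitely many in each
degree. So they define a map $g$ from $L_{A}$ to the wedge; let $L'$ be its
fiber. The ring $\Lambda_{*}$ is self-injective, so for an $A$-module $X$ the
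group $\pi_{*}\Hom_{A}(X,\Lambda)$ is the $\Lambda_{*}$-dual of
$\pi_{*}(\Lambda\otimes_{A}X)$. The hypothesis therefore implies that
$\Lambda\otimes_{A}g$ is surjective on homotopy.

Now $k$ is a finite $A_{0}$-module whose dual is a suspension of $k$, and so
the same is true of $\Lambda$ over $A$. Hence $\Hom_{A}(\Lambda,g)$ is
surjective on homotopy. The inclusion of each summand lifts to $L_{A}$, and
$g$ has a section. Finally, $\pi_{-*}\Hom_{A}(\Lambda,k)=\rho\,\E$, so the
image of $g^{*}$ in $N_{A}$ is $\rho(M)$.
\end{proof}

\part{The calculation} \label{part-calculation}

\section{Eilenberg--Mac Lane spectra}

We claim no novelty for the additive statements of this section. The argument
for $N_{k}$ is the one in \cite{Lazarev}.

\begin{Proposition} \label{t-Z}
The group $N_{k}$ has a basis $\T_{2}\kappa$, with $|\kappa|=1$. The group
$N_{Z}$ has a basis
\[
   \T_{p}\xi\amalg\T_{p+1}\tau,\qquad |\xi|=q,\quad \tau=Q_{0}\xi.
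\]
The groups $\pi_{*}L_{Z}$ are annihilated by $p$.
\end{Proposition}

\begin{proof}
The suspension of $k\wedge k$ is $\THH(k)$, whose homotopy is polynomial on a
class of degree $2$ \cite{Bokstedt}. The double suspension is therefore
$k\oplus\Sigma^{3}k$, and this gives $N_{k}$.

Now apply \eqref{eq-les} to $Z\to k$. We have $k\otimes_{Z}k=k\oplus\Sigma k$,
and $f:F(1)\to N_{k}$ sends $\iota$ to a unit multiple of $\kappa$, since
$N^{1}_{Z}=0$. It kills $P^{1}\iota$ and $B^{1}\iota$, because $N_{k}$ vanishes
in degrees $2$ through $2q$. By \eqref{eq-T}, $f$ is surjective, and its
kernel has the basis $\T_{p}P^{1}\iota\amalg\T_{p+1}B^{1}\iota$. Lemma
\ref{t-basis} gives the basis of $N_{Z}$, with $|\tau|=q+1$.

The bottom homotopy group of $L_{Z}$ is $\pi_{q}(Z/S)\iso\pi_{q-1}S=\Z/p$, so
we may take $\tau=Q_{0}\xi$. By \eqref{eq-nishida}, $Q_{0}$ pairs off the
remaining basis elements. So $N_{Z}$ has no $Q_{0}$-homology, which is the
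last statement.
\end{proof}

\section{The Adams summand}

\subsection{A basis for the cohomology}

We apply \eqref{eq-les} to $\ell\to Z$. Here
$k\otimes_{\ell}Z=k\oplus\Sigma^{q+1}k$, so we must study a map
\[
   f:F(q+1)\to N_{Z}.
\]
The first reduced homology group of $\ell$ is one-dimensional, in degree $q$.
So $N^{q}_{\ell}$ is spanned by the image of $\xi$, and we may suppose that
$f\iota=\tau$.

\begin{Lemma} \label{t-relation}
In $N_{Z}$ we have $P^{p}\tau\doteq B^{p}\xi$ and $B^{p}\tau=0$.
\end{Lemma}

\begin{proof}
In degree $2p^{2}-1$, the group $N_{Z}$ is spanned by $B^{p}\xi$. If
$P^{p}\tau$ were zero, then \eqref{eq-les} would show that $N_{\ell}$ has
dimension $2$ in degree $2p^{2}-2$.

Let $h$ generate $\pi_{q}(k\wedge\ell)$, and consider the resulting map from
the free $k$-algebra on a class of degree $q$. Through degree $2p^{2}-2$, the
homotopy of the free algebra has a basis consisting of the powers of $h$, one
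Dyer--Lashof operation on $h$ in degree $2p^{2}-3$, and one in degree
$2p^{2}-2$. In the same range $\pi_{*}(k\wedge\ell)$ has a basis consisting of
the powers of $h$ and one indecomposable of degree $2p^{2}-2$. By
Steinberger's formula \cite[III.2]{BMMS} that indecomposable may be taken to be
$Q^{p}h$ (or $Q^{4}h$ if $p=2$). Thus the cofiber of our map is
$(2p^{2}-2)$-connective, with one-dimensional bottom group. It follows that
$N_{\ell}$ has dimension $1$ in degree $2p^{2}-2$, and so $P^{p}\tau\neq 0$.

Since $Q_{0}\tau=0$, Lemma \ref{t-spherical} gives
$B^{p}\tau\doteq Q_{0}P^{p}\tau\doteq Q_{0}B^{p}\xi=0$.
\end{proof}

Let $\theta_{1}$ be the empty monomial, let $\theta_{j+1}=P^{p^{j}}\theta_{j}$,
and let $y_{j}=\theta_{j}\xi$. We use the same name for the image of $y_{j}$
in $N_{\ell}$.

\begin{Proposition} \label{t-ell-basis}
The group $N_{\ell}$ has a basis
\[
  \coprod_{j\geq 1}\T_{p^{j}+1}\,y_{j}\;\amalg\;
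  \coprod_{j\geq 2}\T_{p^{j}+1}\,z_{j},
  \qquad |y_{j}|=2p^{j}-2,\quad |z_{j}|=2p^{j}-1,
\]
where $\partial z_{j+1}=B^{p^{j}}\theta_{j}\iota$ and
$Q_{0}y_{j}=Q_{0}z_{j}=0$. For $n\neq q$, the group
$\pi_{n}(Z\otimes_{\ell}L_{\ell})$ is annihilated by $p^{2}$.
\end{Proposition}

\begin{proof}
Iterating \eqref{eq-T} gives
\[
  \T_{p}=\coprod_{j\geq 1}\T_{p^{j}+1}\,\theta_{j}\;\amalg\;
         \coprod_{j\geq 1}\T_{p^{j+1}+1}\,B^{p^{j}}\theta_{j}.
\]
Lemma \ref{t-relation} and \eqref{eq-adem} show by induction that, for
$j\geq 1$,
\[
   f(\theta_{j+1}\iota)\doteq B^{p^{j}}y_{j},\qquad
   f(B^{p^{j}}\theta_{j}\iota)=0.
\]
So, up to units, $f$ carries $\T_{p+1}\iota$ to $\T_{p+1}\tau$ and
$\T_{p^{j+1}+1}\theta_{j+1}\iota$ to $\T_{p^{j+1}+1}B^{p^{j}}y_{j}$, and it kills
the rest of the basis. The cokernel $U$ of $f$ has the basis
$\coprod_{j}\T_{p^{j}+1}y_{j}$, and Lemma \ref{t-basis} applies.

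The classes $Q_{0}y_{1}=\tau$ and $Q_{0}y_{j+1}\doteq B^{p^{j}}y_{j}$ vanish in
$U$. By \eqref{eq-nishida}, the $y_{j}$ span the $Q_{0}$-homology of $U$. Lemma
\ref{t-spherical} gives $\partial Q_{0}z_{j}=0$, so $Q_{0}z_{j}$ is a
$Q_{0}$-cycle in $U$ of degree $2p^{j}$. No $y_{l}$ has that degree, so we can
change $z_{j}$ by an element of $U$ to make $Q_{0}z_{j}=0$.

Lemma \ref{t-spherical} also shows that $\iota$ spans the $Q_{0}$-homology of
$F(q+1)$. So $p$ annihilates $\pi_{n+1}L_{Z/\ell}$ for $n\neq q$. The last
statement follows from Proposition \ref{t-Z} and the exact sequence
\[
  \pi_{n+1}L_{Z/\ell}\to\pi_{n}(Z\otimes_{\ell}L_{\ell})\to\pi_{n}L_{Z}.
  \qedhere
\]
\end{proof}

\subsection{The action of $Q_{1}$}

We have $Q_{1}y_{1}=0$ for reasons of degree, and \eqref{eq-nishida} gives
\begin{equation} \label{eq-Q1y}
   Q_{1}y_{j+1}\doteq B^{p^{j}+1}y_{j}.
\end{equation}
The classes $z_{j}$ need a separate argument, because the sequence
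\eqref{eq-les} does not carry an action of $Q_{1}$. Let
$N_{s}\subseteq N_{\ell}$ be the inverse image under $\partial$ of the span of
the monomials of length at most $s$. It is spanned by $U$ and the basis
elements $\theta z_{l}$ for which $\theta$ has length at most $s-l+1$.

\begin{Lemma} \label{t-Q1z}
We have $Q_{1}z_{2}=0$, and for $j\geq 2$ we have
$Q_{1}z_{j+1}\doteq B^{p^{j}+1}z_{j}$ modulo $N_{j-1}$.
\end{Lemma}

\begin{proof}
The class $Q_{1}z_{2}$ is a $Q_{0}$-cycle of degree $2p^{2}+q$. The only
possible basis element in that degree has the form $P^{i}y_{1}$, and that is
not a $Q_{0}$-cycle. So $Q_{1}z_{2}=0$.

The operation $Q_{0}$ preserves $N_{s}$. Operations in the stable range carry
$N_{s}$ to $N_{s+1}$, since they are additive, commute with $\partial$, and
multiply weights by $p$. It follows from \eqref{eq-nishida} that $Q_{1}$
preserves $U$, and that $Q_{1}\theta z_{l}\in N_{s}$ whenever
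$\theta z_{l}$ is a basis element in $N_{s}$ with $\theta$ non-empty.

In $F(q+1)$, the only monomial of degree $2p^{j+1}$ and length at least $j$ is
$B^{p^{j}}\theta_{j}\iota$. So every basis element of $N_{\ell}$ of degree
$2p^{j+1}-1$, other than $z_{j+1}$, lies in $N_{j-1}$. By the preceding
paragraph, so does its image under $Q_{1}$.

Now put $z'_{2}=z_{2}$ and $z'_{j+1}=P^{p^{j}}z'_{j}$. Suppose inductively that
$z'_{j}\doteq z_{j}$ modulo $N_{j-2}$, so that $Q_{0}z'_{j}\in N_{j-2}$. Lemma
\ref{t-spherical}, applied to $z_{2}$, gives
\[
  Q_{1}z'_{j+1}\doteq B^{p^{j}+1}z'_{j}+P^{p^{j}+1}Q_{0}z'_{j}
   \doteq B^{p^{j}+1}z_{j}\pmod{N_{j-1}}.
\]
The right side is not in $N_{j-1}$, so the coefficient of $z_{j+1}$ in
$z'_{j+1}$ is not zero. This continues the induction and gives the formula for
$Q_{1}z_{j+1}$.
\end{proof}

By Lemma \ref{t-free}, the monomials of length at least $2$ on the $y_{j}$ and
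$z_{j}$ span a free $\E$-module. Let $L'$ be the complementary summand of
$L_{\ell}$ given by Proposition \ref{t-split}. Its cohomology
$N'=\pi_{-*}\Hom_{\ell}(L',k)$ has the basis
\[
   y_{j},\;P^{i}y_{j},\;B^{i}y_{j}\quad(j\geq 1,\ i>p^{j}),\qquad
   z_{j},\;P^{i}z_{j},\;B^{i}z_{j}\quad(j\geq 2,\ i>p^{j}).
\]
Let
\[
  \Gamma=\Ext_{\E}(\F_{p},\F_{p})=\F_{p}[v_{0},v_{1}]
   \;\subset\;\Gamma'=\F_{p}[v_{0},w],\qquad v_{1}=v_{0}w.
\]

\begin{Lemma} \label{t-E2}
There is an isomorphism of $\Gamma$-modules
\[
  \Ext_{\E}(N',\F_{p})\iso\Gamma\alpha\oplus\Gamma\gamma_{2}\oplus
  \bigoplus_{j\geq 2}\Gamma'\beta_{j}\oplus\bigoplus_{j\geq 3}\Gamma'\gamma_{j},
\]
where $\alpha$, $\beta_{j}$, and $\gamma_{j}$ have filtration $0$ and are dual
to $y_{1}$, $y_{j}$, and $z_{j}$.
\end{Lemma}

\begin{proof}
In $N'$, the class $Q_{1}z_{j+1}$ is a $Q_{0}$-cycle whose degree is even and
is not the degree of any $y_{l}$. So it is a combination of the $B^{i}z_{l}$.
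By Lemma \ref{t-Q1z}, it is a unit multiple of $B^{p^{j}+1}z_{j}$ plus terms
with $l<j$.

It follows that $N'$ is the sum of the trivial modules on $y_{1}$ and $z_{2}$
and a module $G\oplus W$. Here $W$ is spanned by the $B^{i}y_{j}$ and
$B^{i}z_{j}$, and $G$ by the remaining basis elements. Both $Q_{0}$ and $Q_{1}$
kill $W$. By \eqref{eq-nishida}, \eqref{eq-Q1y}, and the preceding paragraph,
$Q_{1}:G\to W$ is an isomorphism. The map $Q_{0}:G\to W$ is surjective, and its
kernel is spanned by the $y_{j}$ for $j\geq 2$ and the $z_{j}$ for $j\geq 3$.

Thus $w=-Q_{0}^{*}(Q_{1}^{*})^{-1}$ makes the dual $G^{*}$ into a free
$\F_{p}[w]$-module on the corresponding $\beta_{j}$ and $\gamma_{j}$. The
Koszul complex identifies $\Ext_{\E}(G\oplus W,\F_{p})$ with the cokernel of
the injective endomorphism $v_{1}-v_{0}w$ of $\Gamma\otimes G^{*}$.
\end{proof}

\subsection{The homotopy groups}

\begin{Proposition} \label{t-ell}
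The module $\pi_{*}L'$ is as described in part (1) of Theorem \ref{t-main}.
\end{Proposition}

\begin{proof}
Lemma \ref{t-E2} gives the $E_{2}$-term of the Adams spectral sequence of $L'$.
It has no $v_{0}$-torsion, so $d_{2}$ commutes with $w$. For $j\geq 3$ it
follows that $d_{2}\gamma_{j}$ has no component in $\Gamma\alpha$, since no
non-zero element of $\Gamma$ remains in $\Gamma$ after multiplication by every
power of $w$.

Compare with the Adams spectral sequence of $Z\otimes_{\ell}L'$. In positive
filtration, that consists of $v_{0}$-towers on $\alpha$, the $\beta_{j}$, and
the $\gamma_{j}$, and the comparison map sets $v_{1}$ and $w$ to zero. The
bound in Proposition \ref{t-ell-basis} forces
$d_{2}\gamma_{j}\doteq v_{0}^{2}\beta_{j}$ there. After a triangular change of
the generators $\beta_{j}$, we therefore have for $L'$
\[
  d_{2}\gamma_{j}=v_{0}^{2}\beta_{j}\quad(j\geq 3),\qquad
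  d_{2}\gamma_{2}=v_{0}^{2}\beta_{2}+\lambda v_{1}^{p}\alpha,
\]
where $\lambda=0$ unless $p=2$. So $d_{2}$ is injective in odd degrees. Since
$d_{2}d_{2}=0$, it vanishes in even degrees. The $E_{3}$-term is concentrated
in even degrees, and
\[
  E_{\infty}=J\oplus\bigoplus_{j\geq 3}(\Gamma'/v_{0}^{2})\beta_{j},\qquad
  J=(\Gamma\alpha\oplus\Gamma'\beta_{2})/\Gamma\, d_{2}\gamma_{2}.
\]
The module $J$ has a basis consisting of the $v_{0}^{s}v_{1}^{n}\alpha$ and the
$v_{0}^{s}w^{n}\beta_{2}$ with $s\leq n+1$. In particular $v_{1}$ is injective
on $J$, and $\pi_{*}L'$ has rank at most one in each degree.

By Lemma \ref{t-rational}, a $p$-power torsion element of $\pi_{*}L'$ is killed
by a power of $v_{1}$. So it cannot be detected by a non-zero element of $J$.
In particular, \emph{a torsion element of Adams filtration at least $2$ is
zero.}

Let $x$ represent $\alpha$, and let $m_{n}$ represent $w^{n}\beta_{2}$. The
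group $\pi_{(p+1)q}L'$ is detected entirely in $J$, so it is free of rank one.
It is generated by $m_{0}$, and $v_{1}^{p}x$ generates a subgroup of index
$p^{2}$. We may therefore suppose that
\[
   p^{2}m_{0}=v_{1}^{p}x.
\]
The elements $p^{n}v_{1}^{2}m_{n}$ and $v_{1}^{n+2}m_{0}$ are detected by the
same non-zero class. They lie in the subgroup of filtration at least $2$,
which is free of rank one, so they differ by a factor congruent to $1$ modulo
$p$. After rescaling, $m_{n}=(v_{1}/p)^{n}m_{0}$ rationally. Then
$v_{1}m_{n}-pm_{n+1}$ is a torsion element of filtration at least $2$, and so
is zero. Thus $x$ and the $m_{n}$ generate a torsion-free submodule
\[
  M=\Z_{p}[v_{1}]\,x+\Z_{p}[v_{1}/p]\cdot\frac{v_{1}^{p}x}{p^{2}},
\]
whose associated graded is $J$. It contains all elements of filtration at
least $2$.

For $j\geq 3$, let $t_{j,n}$ represent $w^{n}\beta_{j}$, and let $m_{n'}$ be the
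generator of $M$ in the same degree; note that $n'\geq 1$. The element
$p^{2}t_{j,n}$ has filtration at least $3$, so it is a multiple of
$p^{3}m_{n'}$. After changing $t_{j,n}$ by a multiple of $pm_{n'}$, we have
$p^{2}t_{j,n}=0$. As before, $v_{1}t_{j,n}=pt_{j,n+1}$. The form of $E_{\infty}$
now shows that the $t_{j,n}$ generate a complement to $M$, isomorphic to
$\bigoplus_{j\geq 3}\Sigma^{2p^{j}-2}(\Z/p^{2})[w]$.

Finally, $\pi_{q}L_{\ell}\iso\pi_{q}(\ell/S)$ is generated by $x$, and contains
$\pi_{q}\ell$ with quotient $\pi_{q-1}S=\Z/p$. So $x\doteq dv_{1}/p$, and
$M=\Omega(\nu)$.
\end{proof}

\section{Complex and real $K$-theory at odd primes}

In this section $A=K_{a}$ and $e=(p-1)/a>1$, so that $p$ is odd. We take
$A_{0}=\ell$ and $\Lambda=A/(p,v^{e})$.

We have $k\otimes_{A}Z=k\oplus\Sigma^{2a+1}k$. Since $2a+1<q$, the map $f$ in
\eqref{eq-les} kills $\iota$, and so is zero. By Lemma \ref{t-basis}, $N_{A}$
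has a basis
\begin{equation} \label{eq-odd-basis}
  \T_{p}\xi\amalg\T_{p+1}\tau\amalg\T_{a+1}\delta,\qquad|\delta|=2a.
\end{equation}
The Postnikov filtration of $\Lambda$ gives a Bockstein spectral sequence
\[
   N_{A}[v]/v^{e}\Longrightarrow N^{\Lambda}_{A}.
\]
The obstructions to lifting a class of degree $n$ along $\rho$ lie in degrees
$n+1+2ar$, for $0<r<e$.

\begin{Lemma} \label{t-lift}
Every element of the basis \eqref{eq-odd-basis}, except possibly $\delta$, is
in the image of $\rho$.
\end{Lemma}

\begin{proof}
The image of $\rho$ is closed under $Q_{0}$, $P^{i}$, and $B^{i}$, so it
suffices to lift $\xi$ and the $P^{i}\delta$. The obstructions for $\xi$ lie
strictly between degrees $q+1$ and $2q$, where $N_{A}$ vanishes.

The map $k\wedge A\to\Lambda$ is an isomorphism through degree $2a$, so
$\delta$ is the image of a class $\delta'\in N^{2a}(\Lambda)$. It is enough to
lift $P^{i}\delta'$ to a $k$-linear derivation of $\Lambda$ with values in a
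suspension of $\Lambda$. For this we introduce a grading.

Take the associated graded of the Whitehead filtrations of $\ell\to A$, and
reduce modulo $p$. This gives a map of graded $k$-algebras
$k[v_{1}]\to k[v]$, in which $v$ has weight $1$ and $v_{1}$ has weight $e$. Let
$\Lambda'=k\otimes_{k[v_{1}]}k[v]$. The free $k$-algebra on a class of degree
$2a$ has polynomial homotopy below degree $2ap$. So $\Lambda$ and $\Lambda'$
are both equivalent to its $2a(e-1)$-truncation, and we may replace $\Lambda$
by $\Lambda'$.

The suspensions of $k[v]$ and $k[v_{1}]$ are trivial square-zero extensions on
one class of odd degree, of weights $1$ and $e$. By Theorem
\ref{t-operations} and the exact sequence of the cofibration, $N(\Lambda')$ is
concentrated in the weights $p^{s}$ and $ep^{s}$. The class $P^{i}\delta'$ has
weight $p$, so the obstructions to lifting it have weights $p+r$ with $0<r<e$.
These lie strictly between $p$ and $2p$, and $2\leq e<p$. So the obstruction
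groups vanish.
\end{proof}

\begin{Proposition} \label{t-odd}
Part (2) of Theorem \ref{t-main} holds.
\end{Proposition}

\begin{proof}
Choose lifts $\tilde{\xi}$ of $\xi$ and $h_{i}$ of $P^{i}\delta$, for $i>a$.
Consider the non-empty monomials in
\[
  \T_{p}\tilde{\xi},\qquad\T_{p+1}Q_{0}\tilde{\xi},\qquad
  \T_{pi}h_{i},\qquad\T_{pi+1}Q_{0}h_{i}.
\]
Up to units they reduce to distinct elements of \eqref{eq-odd-basis}, all of
degree greater than $q+1$. By Lemma \ref{t-free} they span a free $\E$-module.

We claim that they are independent over $\Lambda_{*}$. It suffices to show that
their products with $v^{e-1}$ are independent over $\F_{p}$. By Lemma
\ref{t-lift}, the only classes which can support a Bockstein differential are
the $v^{s}\delta$. The targets of those differentials are $v$-multiples of
classes of degree at most $2a+1+2a(e-1)=q+1$. This proves the claim.

Proposition \ref{t-split} now gives a splitting $L_{A}\simeq L'\vee V$, in
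which $\pi_{-*}\Hom_{A}(L',k)$ has the basis
\[
   \delta,\quad\xi,\quad Q_{0}\xi,\quad P^{i}\delta,\quad Q_{0}P^{i}\delta
   \qquad(i>a).
\]
So the homotopy of $L'/v=Z\otimes_{A}L'$ consists of $\Z_{p}$ in degree $2a$,
and $\Z/p$ in degree $2ae$ and in each degree $2a(1+ie)$ with $i>a$. All these
degrees are even. Since $L'$ is bounded below, it follows that $\pi_{*}L'$ is
concentrated in degrees divisible by $2a$, and that $v$ acts injectively with
cokernel $\pi_{*}(L'/v)$.

By Lemma \ref{t-rational}, $\pi_{*}L'$ is therefore torsion-free. Its bottom
group is $\pi_{2a}(A/S)=\pi_{2a}A$, which is generated by $dv$. Hence
$\pi_{2am}L'$ is free of rank one, and $v^{m-1}dv$ generates a subgroup of
index $p^{\nu(m)}$, where $\nu(m)$ is the number of the groups $\Z/p$ above
which lie in degrees at most $2am$. Counting them gives the stated formula.
\end{proof}

\section{Real $K$-theory at the prime $2$}

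In this section $p=2$ and $A=A_{0}=ko$.

\begin{Proposition} \label{t-ko-basis}
The group $N_{ko}$ has a basis
\[
   \T_{3}x_{4}\amalg\T_{4}x_{6}\amalg\T_{5}x_{7},\qquad
   |x_{n}|=n,\quad Q_{0}x_{6}=x_{7}.
\]
\end{Proposition}

\begin{proof}
The homotopy of $X=k\otimes_{ko}Z$ is exterior on classes of degrees $2$ and
$3$. The first comes from $k\otimes_{ko}ku=k\oplus\Sigma^{2}k$. The second comes
from a map $k\oplus\Sigma^{3}k\to X$, because the source is the $5$-truncation
of a free algebra and $X$ is $5$-truncated. So $X$ is the coproduct of these
two algebras, and $N(X)=F(2)\oplus F(3)$. Call the fundamental classes
$\iota_{2}$ and $\iota_{3}$.

Since $N_{ko}$ vanishes below degree $4$, the map $f:N(X)\to N_{Z}$ sends
$\iota_{2}$ to $\xi$ and $\iota_{3}$ to $\tau$. It kills the class $r\in F(2)$
of degree $5$, since $N^{5}_{Z}=0$. By Lemma \ref{t-relation} it also kills
\[
   r'=P^{2}\iota_{3}+B^{2}\iota_{2}\qquad\text{and}\qquad r''=B^{2}\iota_{3}.
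\]
Restriction to $k\oplus\Sigma^{3}k$ sends $r'$ to $P^{2}\iota_{3}$, so
\eqref{eq-T} shows that
\[
  \T_{2}\iota_{2}\amalg\T_{3}\iota_{3}\amalg\T_{3}r\amalg\T_{4}r'\amalg\T_{5}r''
\]
is a basis of $N(X)$. The map $f$ carries the first two parts to a basis of
$N_{Z}$, and kills the other three. Now apply Lemma \ref{t-basis}. Since
$Q_{0}\iota_{3}=0$, Lemma \ref{t-spherical} and \eqref{eq-nishida} give
$Q_{0}r'=r''$. As $\partial$ is injective, $Q_{0}x_{6}=x_{7}$.
\end{proof}

\begin{Lemma} \label{t-ko-free}
The basis elements other than $x_{4}$, $x_{6}$, $x_{7}$, and the $R^{b}x_{4}$
span a free $\mathcal{A}(1)$-submodule $M$ of $N_{ko}$.
\end{Lemma}

\begin{proof}
These elements are the monomials of length at least $2$, together with
$S(x_{6},4)$. By Lemma \ref{t-free}, $M$ is a free $E(Q_{0},Q_{1})$-module. A
bounded below $\mathcal{A}(1)$-module with this property is free \cite{AdM}, so
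it remains to show that $M$ is closed under $\Sq^{2}$.

By \eqref{eq-sq}, we must check that $R^{b+1}Q_{0}h\in M$ whenever $R^{b}h$ is a
basis element of $M$. This is zero or again a basis element of $M$, with two
possible exceptions. The first is $R^{4j+1}R^{2j+1}h'$, which vanishes by
\eqref{eq-adem}. The second is $R^{9}x_{7}$. By \eqref{eq-sq} that is a
$Q_{0}$-cycle of degree $16$. But $N^{16}_{ko}$ has the basis $P^{6}x_{4}$,
$P^{5}x_{6}$, on whose span $Q_{0}$ is injective. So $R^{9}x_{7}=0$.
\end{proof}

\begin{Proposition} \label{t-ko}
Part (3) of Theorem \ref{t-main} holds.
\end{Proposition}

\begin{proof}
Let $L'$ be the summand given by Lemma \ref{t-ko-free} and Proposition
\ref{t-split}, and let $Y=ku\otimes_{ko}L'$. The homotopy of
$Y/u=Z\otimes_{ko}L'$ consists of $\Z_{2}$ in degree $4$, and $\Z/2$ in degree
$6$ and in each even degree at least $10$. As in the proof of Proposition
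\ref{t-odd}, $\pi_{*}Y$ is even and torsion-free. Thus $\pi_{2n}Y\iso\Z_{2}$
for $n\geq 2$, and
\begin{equation} \label{eq-index}
   u:\pi_{2n-2}Y\to\pi_{2n}Y
\end{equation}
has image of index $2$ for $n\geq 3$, except that it is an isomorphism for
$n=4$.

The equivalence $ku\simeq ko/\eta$ gives an exact sequence
\[
  \pi_{n-1}L'\xra{\eta}\pi_{n}L'\xra{c}\pi_{n}Y\xra{\varrho}\pi_{n-2}L'
   \xra{\eta}\pi_{n-1}L',
\]
in which $\varrho(u\cdot cy)=\pm 2y$. We claim that $c$ is an isomorphism if
$4$ divides $n$, and that otherwise $\pi_{n}L'=0$. This is clear for $n\leq 4$.
Suppose that it holds for $n\leq 4m$, and let $y$ generate $\pi_{4m}L'$. By
\eqref{eq-index}, $u\cdot cy=2y'$ for a generator $y'$ of $\pi_{4m+2}Y$. Then
$\varrho y'=\pm y$, so $\varrho$ is an isomorphism in this degree. The exact
sequence shows in turn that $\pi_{4m+1}L'$, $\pi_{4m+2}L'$, and $\pi_{4m+3}L'$
vanish, and that $c$ is an isomorphism in degree $4m+4$.

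The group $\pi_{4}L_{ko}\iso\pi_{4}(ko/S)$ is cyclic, and contains $\pi_{4}ko$
with quotient $\pi_{3}S=\Z/8$. The generator of $\pi_{4}ko$ is $2v$, so
$\pi_{4}L'$ is generated by $dv/4$. For $m\geq 2$, \eqref{eq-index} shows that
$v^{m-1}dv/4$ generates a subgroup of index $2^{2m-3}$ in $\pi_{4m}Y$. Hence
$\nu(m)=2m-1$.
\end{proof}

\appendix

\section{The number of free summands}

Let
\[
  g_{m}(t)=\sum_{s\geq 2}t^{2m(p^{s}-1)}\,
   \frac{\prod_{j=2}^{s-1}(1+t^{2p^{j}-1})}{\prod_{j=1}^{s}(1-t^{2p^{j}-2})}.
\]

\begin{Proposition} \label{t-count}
In the three cases of Theorem \ref{t-main}, the number of summands of $V$ with
bottom homotopy group in degree $n$ is the coefficient of $t^{n}$ in
\begin{enumerate}
\item $\displaystyle\sum_{j\geq 1}t^{2p^{j}-2}g_{p^{j}+1}
       +\sum_{j\geq 2}t^{2p^{j}-1}g_{p^{j}+1}$,
\item $\displaystyle t^{2a}g_{a+1}+t^{q}g_{p}+t^{q+1}g_{p+1}
       +\frac{t^{2p^{2}-2}}{1-t^{q}}$,
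\item $\displaystyle\frac{t^{4}g_{3}+t^{6}g_{4}+t^{7}g_{5}}{1+t^{2}}
       +\frac{t^{14}}{1-t^{4}}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The least degree of a monomial of length $s$ in $\T_{m}$ is $2m(p^{s}-1)$.
Raising the $j$th index from the left by one, and the indices to its left as
admissibility requires, adds $2p^{j}-2$ to the degree. Changing the $(j+1)$st
symbol from $P$ to $B$ similarly adds $2p^{j}-1$. So $g_{m}$ counts the
monomials in $\T_{m}$ which begin with two symbols $P$.

By Lemma \ref{t-free}, these give the free generators over $E(Q_{0},Q_{1})$
among the monomials of length at least $2$. In case (2) there are also the
generators $P^{i}\tilde{\xi}$ for $i\geq p$, and in case (3) the generators
$P^{i}x_{6}$ for $i\geq 4$. In case (3) we divide by $1+t^{2}$, since
$\mathcal{A}(1)$ is free over $E(Q_{0},Q_{1})$ on classes of degrees $0$ and
$2$.
\end{proof}

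\begin{Example}
At the prime $2$, the first torsion in $\pi_{*}\TAQ(ko)$ is a group $\Z/2$ in
degree $14$. The first torsion in $\pi_{*}\TAQ(ku)$ is a group $\Z/4$ in degree
$14$, and the first summand $H\F_{2}$ occurs in degree $20$.
\end{Example}

\end{document}
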